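\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}

\begin{document}

\title{A short proof of the $S$-matrix conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sloane and Harwit conjectured in 1976 that a nonsingular $n\times n$ matrix $A$ with entries in $[0,1]$ satisfies
\[
\|A^{-1}\|_F\ge\frac{2n}{n+1},
\]
and that only $S$-matrices attain the bound. Zhang recently proved this, and Li gave an independent, computer-assisted proof for even $n$. We give a short, self-contained proof of the whole statement. Both parities are settled by one inequality for a multi-affine function on a cube. It is applied to the rows when $n$ is odd, and to pairs of columns when $n$ is even.
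\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

Suppose that $n$ unknown quantities are estimated from $n$ linear measurements with uncorrelated errors of mean zero and variance $\sigma^2$. If the design matrix $A\in\R^{n\times n}$ is nonsingular, the total mean squared error of least squares is $\sigma^2\|A^{-1}\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm. An $A$-optimal design makes this error as small as the apparatus allows. For a two-pan balance the entries of $A$ may have either sign, and Hadamard matrices are optimal whenever they exist \cite{Hot44}. A mask in a spectrometer can only transmit a fraction of the light, so there the entries must lie in $[0,1]$; see \cite{HS79}.

Throughout, $\one\in\R^n$ is the all-ones vector, $J=\one\one^\T$, $I$ is the identity matrix, and
\[
m=n+1.
\]
A matrix $S\in\{0,1\}^{n\times n}$ is an \emph{$S$-matrix} if
\[
H=\begin{pmatrix}1&\one^\T\\ \one&J-2S\end{pmatrix}
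\]
is a Hadamard matrix, that is, if the columns of $H$ are pairwise orthogonal. Write $S^\T S=(g_{jk})$, so that $g_{jj}$ is the $j$-th column sum of $S$. The inner products of distinct columns of $H$ are $m-2g_{jj}$ and $m-2g_{jj}-2g_{kk}+4g_{jk}$ $(j\ne k)$. Hence a $0$--$1$ matrix $S$ is an $S$-matrix exactly when
\begin{equation}\label{eq:gram}
4S^\T S=m(I+J).
\end{equation}
The matrix $m(I+J)$ acts as $m^2$ on $\one$ and as $m$ on $\one^\perp$. Every $S$-matrix therefore satisfies
\begin{equation}\label{eq:value}
\|S^{-1}\|_F^2=\frac4{m^2}+\frac{4(n-1)}m=\frac{4n^2}{m^2}.
\end{equation}
Sloane and Harwit \cite{SH76} conjectured that no admissible design does better; see also \cite[Conjecture~11]{Zha08}. Our purpose is to give a short proof of this statement, which is now a theorem of Zhang \cite{Zha26}.

\begin{thm}[$S$-matrix conjecture]\label{thm:main}
Every nonsingular matrix $A\in\R^{n\times n}$ with entries in $[0,1]$ satisfies
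\begin{equation}\label{eq:main}
\|A^{-1}\|_F\ge\frac{2n}{n+1},
\end{equation}
with equality if and only if $A$ is an $S$-matrix.
\end{thm}

The main steps toward this result were as follows.
\begin{itemize}
\item In 1987, Cheng \cite{Che87} settled odd $n$ by means of the Kiefer--Wolfowitz equivalence theorem, and found a slightly weaker bound for even $n$.
\item In 2013, Drnov\v{s}ek \cite{Drn13} derived Cheng's bounds from the Cauchy--Schwarz inequality. His paper also covers $n=2$.
\item In 2025, Frankel and Urschel \cite{FU25} reached all $n\ge1000$ by rounding a hypothetical counterexample to a $0$--$1$ matrix.
\item In 2026, Zhang \cite{Zha26} proved the full conjecture. His main step is a bound for the pseudoinverse of the row-centered matrix. For even $n\ge6$, a second-variation argument reduces this bound to the case of sign matrices. For $n=4$ it requires a separate study of a three-dimensional polytope.
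\item Also in 2026, Li \cite{Li26} independently proved the even case by refining the method of \cite{FU25}. There are separate arguments for $n\ge66$ and for $n=6$, and the other even orders from $4$ to $64$ are checked by an exact computer calculation.
\end{itemize}

The closest earlier work is \cite{Zha26}, and we keep its outline for the even case. From that paper we take the separation of the direction $\one$ from $\one^\perp$, the centered bound as an intermediate goal, the second-order expansion of $1/\lambda$, and the use of parity in the column Gram matrix. That sign vectors of odd length are never orthogonal is also the classical starting point for determinant bounds in odd order; see \cite[Section~4]{BEHO21}.

The simplification comes from using parity in a form valid on the whole cube (Lemma~\ref{lem:parity}), and from bounding the interaction between $\one$ and $\one^\perp$ by Bessel's inequality. No rounding or extremal matrix is then needed, and a single computation covers every even $n\ge4$. We use no result of the papers above.

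\medskip
\noindent\textbf{Sketch of the proof.}
We attach three nonnegative numbers to $A$. The number $\delta$ measures how far the row sums are from $n/2$, the number $\varepsilon$ how far the entries are from $\{0,1\}$, and the number $W$ how far the spectrum on $\one^\perp$ is from that of an $S$-matrix. The theorem holds for $A$ as soon as $\delta+\varepsilon+W\ge1$. For odd $n$, the parity of the row sums already gives $\delta+\varepsilon\ge1$. For even $n$, we compute the Frobenius norm of one symmetric matrix in two bases. Parity bounds it from below in the standard basis, while $\delta$ and $W$ control it from above in a spectral basis.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s:2} establishes the criterion $\delta+\varepsilon+W\ge1$, together with the equality case. Section~\ref{s:3} verifies the criterion for odd $n$. Section~\ref{s:4} verifies it for even $n\ge4$ and concludes the proof.

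\section{A spectral criterion}\label{s:2}

Fix a nonsingular matrix $A\in[0,1]^{n\times n}$ and put
\[
B=(b_{rj})=2A-J\in[-1,1]^{n\times n},\qquad v_0=\frac{\one}{\sqrt n}.
\]
Choose an orthonormal basis $v_1,\dots,v_{n-1}$ of $\one^\perp$ that diagonalizes the quadratic form $\|Bv\|_2^2$ on that subspace. The vectors $Bv_1,\dots,Bv_{n-1}$ are then pairwise orthogonal. They are nonzero, because $Bv_i=2Av_i$ for $i\ge1$. Define $\lambda_i=\|Bv_i\|_2^2>0$ for $1\le i\le n-1$, and set
\[
\delta=\|Bv_0\|_2^2,\qquad
\varepsilon=\sum_{r,j=1}^n(1-b_{rj}^2),\qquad
W=\sum_{i=1}^{n-1}\frac{(\lambda_i-m)^2}{\lambda_i}.
\]
All three numbers are nonnegative. Evaluating $\|B\|_F^2=n^2-\varepsilon$ in the basis $v_0,\dots,v_{n-1}$ gives
\begin{equation}\label{eq:trace}
\sum_{i=1}^{n-1}\lambda_i=n^2-\delta-\varepsilon.
\end{equation}
This notation remains in force for the rest of the paper.

\begin{lem}\label{lem:criterion}
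Suppose that
\begin{equation}\label{eq:criterion}
\delta+\varepsilon+W\ge1.
\end{equation}
Then \eqref{eq:main} holds, and it is strict unless $A$ is an $S$-matrix.
\end{lem}

\begin{proof}
Since $\langle A^{-\T}v_i,Av_i\rangle=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|A^{-1}\|_F^2=\sum_{i=0}^{n-1}\|A^{-\T}v_i\|_2^2
\ge\sum_{i=0}^{n-1}\frac1{\|Av_i\|_2^2}
=\frac4{\|2Av_0\|_2^2}+\sum_{i=1}^{n-1}\frac4{\lambda_i}.
\end{equation}
Equality requires each $A^{-\T}v_i$ to be parallel to $Av_i$, which means that each $v_i$ is an eigenvector of $A^\T A$. From $2Av_0=nv_0+Bv_0$ we get
\begin{equation}\label{eq:mean}
\|2Av_0\|_2\le n+\sqrt\delta.
\end{equation}
Summing the identity $m^2/\lambda_i=2m-\lambda_i+(\lambda_i-m)^2/\lambda_i$ and using \eqref{eq:trace}, we find
\begin{equation}\label{eq:reciprocal}
\sum_{i=1}^{n-1}\frac{m^2}{\lambda_i}=n^2-2+(\delta+\varepsilon+W).
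\end{equation}
Together, \eqref{eq:CS}--\eqref{eq:reciprocal} yield
\begin{equation}\label{eq:master}
\frac{m^2}4\|A^{-1}\|_F^2
\ge n^2-2+(\delta+\varepsilon+W)+\frac{m^2}{(n+\sqrt\delta)^2}.
\end{equation}
If $\delta>1$, then $n+\sqrt\delta<m\sqrt\delta$, so the right-hand side exceeds $n^2-2+\delta+1/\delta>n^2$. If $\delta\le1$, then each of the last two terms in \eqref{eq:master} is at least $1$. This proves \eqref{eq:main}.

Suppose that equality holds in \eqref{eq:main}. Then $\delta\le1$ and both of these terms equal $1$, so $\delta=1$ and $\varepsilon=W=0$. Thus $A$ is a $0$--$1$ matrix and every $\lambda_i$ equals $m$. Equality also holds in \eqref{eq:CS} and \eqref{eq:mean}. Hence each $v_i$ is an eigenvector of $4A^\T A$, and its eigenvalue $\|2Av_i\|_2^2$ is $m^2$ for $i=0$ and $m$ for $i\ge1$. It follows that $4A^\T A=m(I+J)$, so $A$ is an $S$-matrix by \eqref{eq:gram}.
\end{proof}

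\section{The odd case}\label{s:3}

A sum of an odd number of signs has modulus at least $1$. The next lemma extends this fact from the vertices to the whole cube.

\begin{lem}\label{lem:parity}
If $p$ is odd and $x\in[-1,1]^p$, then
\[
\Bigl(\sum_{r=1}^p x_r\Bigr)^2+\sum_{r=1}^p(1-x_r^2)\ge1.
\]
\end{lem}

\begin{proof}
The left-hand side equals $p+2\sum_{r<s}x_rx_s$. It is affine in each variable separately, so its minimum is attained at a vertex of the cube. At a vertex it is the square of an odd integer.
\end{proof}

\begin{prop}\label{prop:odd}
If $n$ is odd, then \eqref{eq:criterion} holds.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:parity} to each row of $B$ and add the $n$ inequalities. Since $\|B\one\|_2^2=n\delta$, the result is $n\delta+\varepsilon\ge n$. Hence $\delta+\varepsilon\ge\delta+\varepsilon/n\ge1$.
\end{proof}

\section{The even case}\label{s:4}

When $n$ is even, the columns of $B$ acquire odd length once an entry $1$ is appended to each of them. The Gram matrix of the extended columns is $B^\T B+J$, and we estimate its distance from $mI$.

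\begin{prop}\label{prop:even}
If $n\ge4$ is even, then \eqref{eq:criterion} holds.
\end{prop}

\begin{proof}
Put $M=B^\T B+J-mI$ and $\Lambda=\max_i\lambda_i$.

\smallskip
\textbf{Step 1: the standard basis.}
Let $\varepsilon_j=\sum_r(1-b_{rj}^2)$, so that $\sum_j\varepsilon_j=\varepsilon$. For $j\ne k$, the entry $M_{jk}$ is the sum of the coordinates of
\[
(1,\,b_{1j}b_{1k},\,\dots,\,b_{nj}b_{nk})\in[-1,1]^{n+1}.
\]
Lemma~\ref{lem:parity} and the inequality $1-st\le(1-s)+(1-t)$ for $s,t\in[0,1]$ give
\[
M_{jk}^2\ge1-\sum_{r=1}^n(1-b_{rj}^2b_{rk}^2)\ge1-\varepsilon_j-\varepsilon_k.
\]
Summing over the ordered pairs $j\ne k$, we obtain
\begin{equation}\label{eq:lower}
\|M\|_F^2\ge n(n-1)-2(n-1)\varepsilon.
\end{equation}

\smallskip
\textbf{Step 2: the basis $v_0,\dots,v_{n-1}$.}
In this basis, the diagonal entries of $M$ are $\delta-1,\lambda_1-m,\dots,\lambda_{n-1}-m$. The entries in positions $(0,i)$ and $(i,0)$ are $\langle Bv_0,Bv_i\rangle$ for $i\ge1$, and all other entries vanish. The vectors $Bv_i/\sqrt{\lambda_i}$ $(i\ge1)$ are orthonormal, so Bessel's inequality gives
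\[
\sum_{i=1}^{n-1}\frac{\langle Bv_0,Bv_i\rangle^2}{\lambda_i}\le\|Bv_0\|_2^2=\delta.
\]
Therefore
\begin{equation}\label{eq:upper}
\begin{aligned}
\|M\|_F^2&=(1-\delta)^2+\sum_{i=1}^{n-1}(\lambda_i-m)^2+2\sum_{i=1}^{n-1}\langle Bv_0,Bv_i\rangle^2\\
&\le(1-\delta)^2+\Lambda(W+2\delta).
\end{aligned}
\end{equation}

\smallskip
\textbf{Step 3: comparison.}
Suppose that $\delta+\varepsilon+W<1$. Then $(1-\delta)^2\le1$, and \eqref{eq:trace} gives $\Lambda>(n^2-1)/(n-1)>n-1$. Also $\Lambda W\ge(\Lambda-m)^2$, as we see by keeping one term of $W$. Hence \eqref{eq:lower} and \eqref{eq:upper} imply
\begin{align*}
n(n-1)&\le1+\Lambda(W+2\delta+2\varepsilon)\\
&<1+\Lambda(2-W)\\
&\le1+2\Lambda-(\Lambda-m)^2\\
&=2n+4-(\Lambda-m-1)^2.
\end{align*}
This is impossible, since $n(n-1)-(2n+4)=(n-4)(n+1)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:value}, equality holds for $S$-matrices. It remains to show that every other $A$ satisfies \eqref{eq:main} strictly. For $n\ne2$, this follows from Lemma~\ref{lem:criterion} and Propositions~\ref{prop:odd} and~\ref{prop:even}. For $n=2$, the determinant of $A$ is a difference of two numbers in $[0,1]$. If $\sigma_1,\sigma_2$ are the singular values of $A$, then
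\[
\|A^{-1}\|_F^2=\frac1{\sigma_1^2}+\frac1{\sigma_2^2}\ge\frac2{|\det A|}\ge2>\frac{16}9.\qedhere
\]
\end{proof}

\begin{rem}
The $\lambda_i$ are the nonzero squared singular values of $D=2A(I-J/n)$. By \eqref{eq:reciprocal}, condition \eqref{eq:criterion} says precisely that the Moore--Penrose inverse of $D$ satisfies $\|D^\dagger\|_F^2\ge(n-1)/(n+1)$. Proposition~\ref{prop:even} is thus a new proof, for these matrices $D$, of the centered bound \cite[Theorem~3.2]{Zha26}.
\end{rem}

\end{document}
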